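\documentclass[11pt]{amsart}
\usepackage{mathtools, amssymb, amsthm, hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb Z}
\newcommand{\rr}{\mathbb R}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\fam}{\mathcal{S}}
\newcommand{\VC}{\textup{VC}}
\newcommand{\SPA}{\textup{Short-PA}}

\title[Short Presburger formulas of large VC-dimension]{A simple construction of short Presburger formulas of large VC-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nguyen and Pak proved that Presburger formulas with a bounded number of variables and
inequalities can have VC-dimension polynomially large in their bit length. We give a
short, self-contained proof. Our formula is existential, has five variables and five
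inequalities, and its VC-dimension is linear in its length, which is optimal.
\end{abstract}

\maketitle

\section{Introduction}

The VC-dimension, which goes back to Vapnik and \v{C}ervonenkis~\cite{VC}, measures
the richness of a family of sets. It is finite for every family definable in
\emph{Presburger Arithmetic} $\textup{PA}=(\zz,<,+)$. This note is about how large it
can be when the defining formula has a fixed shape and only its coefficients may grow.

\subsection{Definitions of VC-dimension and short formulas}
A family of sets $\fam$ \emph{shatters} a set $A$ if $\{S\cap A : S\in\fam\}=2^A$.
The \emph{VC-dimension} of $\fam$ is the supremum of the sizes of the finite sets that it shatters.

A \emph{PA-formula} is a string of quantifiers over $\zz$, followed by a Boolean
combination of linear inequalities with integer coefficients. Its \emph{length}
$\phi(F)$ is the number of bits needed to write it down, with integers in binary.
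A formula $F(\x;\y)$ with objects $\x\in\zz^m$ and parameters $\y\in\zz^n$ defines the sets
$$
S_\y \,=\, \{\x\in\zz^m \,:\, F(\x;\y) \text{ holds}\},
$$
and $\VC(F)$ stands for the VC-dimension of the family $\{S_\y : \y\in\zz^n\}$.
Following~\cite{NP3}, we write $F\in\SPA_{k,t}$ if $F$ has at most $t$ inequalities and
at most $k$ variables, counting the quantified ones. With $k$ and $t$ fixed, such
formulas are called \emph{short}.

\subsection{Known bounds on VC-dimension}
Aschenbrenner et al.~\cite{A+} showed that the \emph{VC-density} of a PA-formula, an
asymptotic relative of the VC-dimension, is bounded by the number of parameters.
Nguyen and Pak showed that the VC-dimension behaves very differently, even for short formulas.

\begin{theo}[{\cite[Thm~2]{NP3}}]\label{th:NP}
Given $d$, one can find in probabilistic polynomial time in~$d$ a formula
$F(x;y)=\exists\,\uu\;\forall\,\vv\;\Psi(x,y,\uu,\vv)$ in $\SPA_{10,18}$, where $x,y\in\zz$,
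$\uu\in\zz^6$ and $\vv\in\zz^2$, such that $\phi(F)=O(d^2)$ and $\VC(F)\ge d$.
\end{theo}

Their proof, the only one we know of, lists all subsets of $\{1,\dots,d\}$ inside one
set of integers and transforms this set into a union of arithmetic progressions.
It then invokes the continued fraction encoding of such unions from~\cite{NP2}.
Randomness is needed to find a large prime, and the deterministic version has length
$O(d^3)$ \cite[Thm~3]{NP3}.

In the opposite direction, $\VC(F)$ is polynomial in $\phi(F)$ when the number of
variables is fixed \cite[Thm~4]{NP3}. For arbitrary PA-formulas, Chistikov, Haase and
Mansutti~\cite{CHM} proved a doubly exponential upper bound.

\subsection{Main results}
We prove Theorem~\ref{th:NP} by writing the formula down. Let
\begin{equation}\label{eq:rec}
q_0=0,\qquad q_1=1,\qquad q_{i+1}\,=\,4q_i-q_{i-1}\quad\text{for } i\ge 1.
\end{equation}

\begin{theo}\label{th:lower}
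Let $d\ge1$, $a=q_d$ and $N=q_{d+1}$. The formula
\begin{align*}
F_d(x;y)\;\coloneqq\;\exists\, u,v,w\;:\quad & 0\,\le\, 2u\,<\,x\,,\\
& 0\,\le\, 2\,(ay-au-Nv)\,<\,ax-Nw\,<\,N
\end{align*}
belongs to $\SPA_{5,5}$ and satisfies
$$
\phi(F_d)\,=\,O(d)\qquad\text{and}\qquad \VC(F_d)\,\ge\, d.
$$
It can be computed in deterministic polynomial time in~$d$.
\end{theo}

Theorem~\ref{th:NP} and its deterministic version follow by adding three existential
and two universal variables that do not occur in any inequality.
Theorem~\ref{th:lower} also answers the question in \cite[\S3.2]{NP3} of whether
existential short formulas can have polynomially large VC-dimension.

The formula tests whether $x$ is absent from a sum $y$ of distinct terms $q_j$.
It does so by cutting $y$ into a part that is small, and a part that becomes small modulo
$N$ after multiplication by~$a$. This way of reading a digit is due to
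Hieronymi~\cite{Hie} and Hieronymi, Nguyen and Pak \cite[\S3.1]{HNP}, who used it in
extensions of PA by an irrational scalar (see~\S\ref{ss:ostrowski}). Our contribution is
a version with integer coefficients whose correctness comes down to one congruence.
The proof uses no outside results.

We complement this with an upper bound, which plays no role in the proof of Theorem~\ref{th:lower}.

\begin{theo}\label{th:upper}
For all $k,t\ge 1$ and $F\in\SPA_{k,t}$ we have
$$
\VC(F)\,=\,O\bigl(t^{\,c}\,\phi(F)\bigr),
$$
where $c=2^{k+1}$ and the implied constant depends only on~$k$.
\end{theo}

For fixed $k,t\ge5$, the largest VC-dimension of a formula in $\SPA_{k,t}$ of length at
most $L$ is therefore $\Theta(L)$. Since one can always take $t\le\phi(F)$, we also
recover \cite[Thm~4]{NP3}, without the decomposition of semilinear sets
from~\cite{NP1} on which its proof rests.

\bigskip

\section{Proofs}

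\subsection*{Proof of Theorem~\ref{th:lower}}
We have $a<N\le 4^d$, so the claims about length and running time are clear.
We show that $\{q_1,\dots,q_d\}$ is shattered.

Let $r_i=q_{d+1-i}$ be the reversed sequence, and take all congruences modulo~$N$.
For $1\le i\le d$, Lemma~\ref{lem:seq} below gives:
\begin{itemize}
\item[(a)] \ $q_1+\dots+q_{i-1}<q_i/2$ \ and \ $r_{i+1}+\dots+r_d<r_i/2$,
\item[(b)] \ $a\,q_i\equiv r_i$,
\item[(c)] \ $2\,q_ir_i\le N$.
\end{itemize}

Put $x=q_i$ in $F_d$. The inequalities force $0<aq_i-Nw<N$. By~(b) and $0<r_i<N$,
exactly one $w$ satisfies this, and it gives $aq_i-Nw=r_i$. Thus $F_d(q_i;y)$ holds if and
only if there are integers $u,z$ with
\begin{equation}\label{eq:test}
0\le u<q_i/2,\qquad 0\le z<r_i/2,\qquad a\,(y-u)\equiv z.
\end{equation}
For $I\subseteq\{1,\dots,d\}$, let $y_I=\sum_{j\in I}q_j$. It suffices to prove that
$$
F_d(q_i;y_I)\ \text{ holds}\quad\iff\quad i\notin I.
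$$

If $i\notin I$, then (a) and (b) show that \eqref{eq:test} is satisfied by
$$
u\,=\sum_{j\in I,\ j<i}q_j\qquad\text{and}\qquad z\,=\sum_{j\in I,\ j>i}r_j\,.
$$

For the converse, observe that \eqref{eq:test} and (b) give
$$
r_i\,y\;\equiv\; r_i\,u+q_i\,a\,(y-u)\;\equiv\; r_i\,u+q_i\,z,
$$
where the right side lies in $[0,q_ir_i)$. Hence, for every $y$,
\begin{equation}\label{eq:small}
F_d(q_i;y)\quad\Longrightarrow\quad (r_i\,y \bmod N)\,\in\,[0,\,q_ir_i).
\end{equation}
Now let $i\in I$ and $y'=y_{I\setminus\{i\}}$. We saw that $F_d(q_i;y')$ holds.
By~\eqref{eq:small} and~(c), the residue of $r_iy_I=r_iy'+q_ir_i$ lies in
$[q_ir_i,\,2q_ir_i)$. By~\eqref{eq:small} again, $F_d(q_i;y_I)$ fails. \qed

\begin{lem}\label{lem:seq}
Properties \textup{(a)}, \textup{(b)} and \textup{(c)} hold for all $1\le i\le d$.
\end{lem}

\begin{proof}
By induction, $q_{j+1}\ge 3q_j>0$ for $j\ge1$. Since $\frac13+\frac19+\dots=\frac12$,
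this gives the first half of~(a). The second half is the first with $d+1-i$ in place of~$i$.

The recurrence~\eqref{eq:rec} reads the same backwards, so $r_0,\dots,r_{d+1}$ obey it too.
Then so do the numbers $aq_i-r_i$. These start with $-N$ and $0$, which gives~(b).

Finally, the recurrence shows that $q_{i+1}r_i-q_ir_{i+1}=q_ir_{i-1}-q_{i-1}r_i$.
This quantity is therefore independent of $i$, and equals $q_1r_0-q_0r_1=N$.
As $q_{i+1}\ge 3q_i$ and $r_{i+1}\le r_i$, we get $N\ge 3q_ir_i-q_ir_i$, which is~(c).
\end{proof}

\smallskip

\subsection*{Proof of Theorem~\ref{th:upper}}
We use Cooper's quantifier elimination~\cite{Coo}, counting linear forms rather than
inequalities, as for example in~\cite{Kla}. Logarithms are to base~$2$.

Let $s\ge1$ and $H\ge3$ be integers. Say that a set $\Sigma$ of integer vectors has
\emph{type} $(s,H)$ if there are homogeneous linear forms $\ell_1,\dots,\ell_s$ with
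integer coefficients in $[-H,H]$, and a modulus $1\le M\le H$, such that whether
$\p\in\Sigma$ is determined by the following \emph{data}: the residue of $\p$ modulo~$M$,
and the signs ($-$, $0$ or $+$) of $\ell_j(\p)-g$ for all $j$ and all integers $|g|\le H$.

The quantifier-free part of $F$ defines a set of type $(t,H_0)$ with $\log H_0=O(\phi(F))$.
Complements preserve the type, and Lemma~\ref{lem:proj} below handles projections.
If $F$ has $h\le k$ quantifiers, it thus defines a set of type $(s,H)$ with
$$
s=t^{2^h}\qquad\text{and}\qquad \log H\,=\,4^h\,t^{2^h-1}\log H_0\,=\,O\bigl(s\,\phi(F)\bigr).
$$

Let $A$ be a shattered set of size $D\ge1$, and write
$\ell_j(\x,\y)=\ell_j'(\x)+\ell_j''(\y)$. The set $S_\y\cap A$ is determined by
$\y$ modulo $M$, together with the position of each $\ell''_j(\y)$ relative to the numbers
$g-\ell'_j(\x)$, where $\x\in A$ and $|g|\le H$. For each $j$ there are at most
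$2(2H+1)D+1\le 5HD$ positions. Therefore $2^D\le H^k(5HD)^s$.
Since $s\log(5D)\le 3s\sqrt D\le (D+9s^2)/2$, we obtain
$$
D\;\le\;2(k+s)\log H+9s^2\;=\;O\bigl(s^2\phi(F)\bigr).
$$
It remains to note that $s^2\le t^{\,c}$. \qed

\begin{lem}\label{lem:proj}
If $\Sigma$ has type $(s,H)$, then $\Sigma'=\{\p : \exists\, z\ (\p,z)\in\Sigma\}$ has
type $(s^2,H^{4s})$.
\end{lem}

\begin{proof}
Write $\ell_j(\p,z)=b_jz+m_j(\p)$. Replacing $\ell_j$ by $-\ell_j$ if necessary, assume
$b_j\ge0$, and let $J=\{j:b_j>0\}$. If $J$ is empty, then $\Sigma'$ has type $(s,H)$ with
the forms $m_j$, and we are done.

Otherwise, let $R=H+H^2$ and $(\p,z)\in\Sigma$. Replacing $z$ by $z\pm M$ moves each
$\ell_j$ by at most $H^2$. As long as $|\ell_j(\p,z)|>R$ for all $j\in J$, such a step
leaves the data unchanged, and so stays in~$\Sigma$. Stepping towards the zero of one
fixed form with index in $J$, we reach a point of $\Sigma$ at which $|\ell_j|\le R$ for
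some $j\in J$. Hence $\p\in\Sigma'$ if and only if, for some $j\in J$ and some integer
$|e|\le R$, the number
$$
z\,=\,\bigl(e-m_j(\p)\bigr)/b_j
$$
is an integer and $(\p,z)\in\Sigma$.

Let $M'=M\prod_{j\in J}b_j\le H^{s+1}$. For given $j$ and $e$, the residue of $\p$
modulo $M'$ determines whether $z$ is an integer, and if so, the residue of $(\p,z)$
modulo~$M$. The signs in the data of $(\p,z)$ can be read from
$$
b_j\bigl(\ell_i(\p,z)-g\bigr)\;=\;(b_jm_i-b_im_j)(\p)\,-\,(b_jg-b_ie).
$$
There are at most $s^2$ forms $b_jm_i-b_im_j$. Their coefficients and the constants
$b_jg-b_ie$ have absolute value at most $3H^3\le H^{4s}$. As $M'\le H^{4s}$, the lemma follows.
\end{proof}

\bigskip

\section{Final remarks and open problems}

\subsection{}\label{ss:ostrowski}
The numbers $1,4,15,56,\dots$ are the denominators of every second convergent of
$2-\sqrt3$, and the sums $y_I$ are expansions in the corresponding Ostrowski numeration
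system~\cite{Ost}. The closest precedent for $F_d$ is in \cite[\S3.1]{HNP}, where
existential and universal formulas test whether an Ostrowski digit vanishes.
Those formulas have irrational coefficients, take two consecutive convergents as
additional inputs, and are justified by the theory of Ostrowski expansions. Here the
single input $x=q_i$ supplies both bounds in~\eqref{eq:test}, and the
implication~\eqref{eq:small} replaces that theory.

\subsection{}
The set defined by $F_d$ is a projection of the integer points of one polyhedron
in~$\rr^5$. By the theorem of Barvinok and Woods~\cite{BW}, such projections can be
counted efficiently inside a box. This was taken in \cite[\S3.2]{NP3} as a sign that
their VC-dimension might be small. Theorem~\ref{th:lower} shows that, up to a constant
factor, it can be as large as that of any short formula of the same length.

\subsection{}
We do not know the minimal pairs $(k,t)$ for which the VC-dimension is unbounded on
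$\SPA_{k,t}$. We also do not know whether $\VC(F)$ can grow faster than linearly in
$\phi(F)$ when the number of variables is fixed but the number of inequalities is not.

\bigskip

\end{document}
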